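# The Worst-Case Area of Visibility Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *visibility representation* of a plane graph draws every vertex as a horizontal segment and every edge as a vertical segment, on the integer grid and without crossings. For graphs with $n$ vertices, the worst-case width is $4n/3+O(1)$ and the worst-case height is $2n/3+O(1)$. These two bounds come from different constructions, and the worst-case area was only known to lie between about $8n^2/9$ and $4n^2/3$. We show that the lower constant is the correct one. Every plane graph has a visibility representation of area at most $(8/9+o(1))n^2$, and one can be found in polynomial time. The same representation also has asymptotically optimal worst-case perimeter.

## 1 Introduction

Visibility representations are among the oldest ways of drawing planar graphs. They arose in VLSI design [11], and the constructions of Rosenstiehl and Tarjan [12] and of Tamassia and Tollis [14] made them a standard tool in graph drawing. Much of the later work asks how small such a representation can be made.

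Let $G$ be a simple plane graph. A *visibility representation* of $G$ assigns to every vertex a horizontal segment, called its *bar*, and to every edge a vertical segment, so that:

- all endpoints have integer coordinates, and the bars are pairwise disjoint;
- the segment of an edge joins the bars of its ends, and its interior meets no other segment;
- the drawing respects the embedding of $G$, including the outer face.

A bar may be a single point. The *width* $W$ and the *height* $H$ are the side lengths of the bounding box, and the *area* is $WH$.

For $n$ vertices, the constructions in [12, 14] give $W\le 2n-5$ and $H\le n-1$. The width was reduced by Kant [7], by Lin, Lu and Sun [9], and by He and Zhang [5], among others. Fan, Lin, Lu and Yen [3] finally reached $\lfloor 4n/3\rfloor-2$. A parallel line of work on the height led to the bound $2n/3+O(1)$ of Zhang and He [17]. Both bounds are tight up to an additive constant, by the following result of Zhang and He [16]. Appendix A contains a short proof.

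**Lemma 1.** *For every $n$ divisible by $3$ there is a plane graph with $n$ vertices all of whose visibility representations have $W\ge 4n/3-3$ and $H\ge 2n/3$.*

Controlling the two dimensions together has proved harder. The height depends on a longest path in an orientation of the graph, while the width depends on a longest path in the dual of the same orientation. He, Wang and Zhang [4] obtained $W\le 3n/2$ together with $H\le n/2+O(\sqrt n)$ for 4-connected plane graphs. For all plane graphs, Wang and He [15] obtained $W\le 23n/12$ together with $H\le 23n/24+O(\sqrt n)$.

To our knowledge, the best general bound on the area is still $4n^2/3+O(n)$. It comes from optimizing one dimension and using the bound of [12, 14] for the other. Lemma 1 gives only $8n^2/9-O(n)$ from below. This leaves the following problem.

**Visibility Representation Area:**
**Input:** A plane graph $G$ with $n$ vertices.
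**Question:** What area can be guaranteed for a visibility representation of $G$?

Our main result is the following.

**Theorem 1.** *Every plane graph with $n\ge3$ vertices has a visibility representation with*
$$W+H\le 2n+O(n^{4/5}\log n)\qquad\text{and}\qquad W+4H\le 4n+O(n^{4/5}\log n).$$
*Such a representation can be computed in polynomial time.*

Adding twice the first inequality to the second gives $W+2H\le 8n/3+O(n^{4/5}\log n)$. Since $WH\le (W+2H)^2/8$, Theorem 1 and Lemma 1 settle the problem up to lower-order terms.

**Theorem 2.** *The worst-case area needed for a visibility representation of a plane graph with $n$ vertices is $\frac89n^2+O(n^{9/5}\log n)$. The worst-case value of $W+H$ is $2n+O(n^{4/5}\log n)$.*

Our bottom-up assembly of drawings is in the spirit of the work of Chaplick, Guśpiel, Gutowski, Krawczyk and Liotta [1] on extending partial bar visibility representations. They view a representation as a tiling in which every subgraph cut off by a split pair fills a box of its own. The contents of a box can be stretched, so a subgraph is described by a constant number of types, which are combined bottom-up along a decomposition tree.

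We use a similar scheme, with separating triangles in place of split pairs, to measure representations. The type of a subgraph is now the choice of its two poles. The gain comes from stretching many boxes at once: a longest path and a longest dual path have at most one box in common, so every other box is paid for in only one dimension.

Several other ingredients have earlier sources. Kant [7] decomposes along separating triangles. Fan et al. [3] maintain three drawings under local reductions. The idea of orienting the edges between two parts so that the parts share coordinates is due to He and Zhang [5].

Section 2 fixes the notation and lists the standard facts that we use. Section 3 states the lemmas and derives Theorem 1 from them. The lemmas are proved in Appendix B. Section 4 lists open problems.

## 2 Preliminaries

A *triangulation* is a simple plane graph in which every face, including the outer one, is a triangle. A triangulation with $N$ vertices has $2N-5$ inner faces, and it is 3-connected if $N\ge4$. Every plane graph with at least three vertices can be completed to a triangulation by adding edges. It therefore suffices to prove Theorem 1 for triangulations.

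A *separating triangle* is a 3-cycle that does not bound a face. The open discs bounded by two 3-cycles are nested or disjoint. For a separating triangle $T$ of $G$, let $G_T$ be the triangulation formed by $T$ and everything inside it. To *empty* $T$ is to delete all vertices strictly inside it.

Let $s$ and $t$ be two outer vertices of a triangulation $G$. An *$st$-orientation* is an acyclic orientation whose only source is $s$ and whose only sink is $t$. We call $s$ and $t$ its *poles*. The vertices of the *dual* are the inner faces and two copies $s^*$, $t^*$ of the outer face, one on the left of $G$ and one on the right. Every edge of $G$ gives a dual edge from its left face to its right face. A *dual path* is a directed path in the dual.

An $st$-orientation *fits* a pair of integers $(w,h)$ if every dual path has at most $w$ edges and every directed path has at most $h$ edges.

We use four standard properties.

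1. The dual of an $st$-orientation is acyclic, with only source $s^*$ and only sink $t^*$. An orientation that fits $(w,h)$ yields a visibility representation with $W\le w-1$ and $H\le h$ [12, 14].
2. A directed path $Q$ from $s$ to $t$ divides the dual vertices into those on its left and those on its right. Every dual edge between the two sides goes from left to right. In particular, a dual path crosses at most one edge of $Q$ (see [13]).
3. If $uv$ is an edge of a 2-connected graph, the vertices can be ordered from $u$ to $v$ so that every other vertex has an earlier and a later neighbor [8].
4. If $Y$ is a set of vertices of a triangulation $G$, then every face of $G[Y]$ contains at most one component of $G-Y$.

To see Property 4, note that the triangular faces within one face of $G[Y]$ are linked to each other through edges that have an end outside $Y$. On each triangle, the vertices outside $Y$ are pairwise adjacent.

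We often define an orientation by giving integer *levels* to the vertices and directing every edge upwards. This is an $st$-orientation if adjacent vertices have different levels, every vertex except $s$ has a lower neighbor, and every vertex except $t$ has a higher neighbor.

To handle both inequalities of Theorem 1 at once, put
$$\|(w,h)\|=\max\left\{\frac{w+h}{2},\ \frac{w+4h}{4}\right\}.$$
This function is monotone and subadditive. For $\alpha,\beta\ge0$ and $0\le \ell\le 2m/3$ it satisfies
$$\|(2\alpha,\beta)\|\le\alpha+\beta\qquad\text{and}\qquad \|(2m-\ell,\ell)\|= m. \tag{1}$$

Let $\operatorname{cost}(G)$ be the least $C$ such that, for **every** choice of poles, some orientation with these poles fits a pair $(w,h)$ with $\|(w,h)\|\le C$. Reversing all edges exchanges the poles and preserves the pairs that an orientation fits, so there are only three choices to consider.

Every $st$-orientation of a triangulation with $N$ vertices fits $(2N-4,N-1)$. Hence
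$$\operatorname{cost}(G)\le 3N/2. \tag{2}$$
By Property 1, our goal is to show that $\operatorname{cost}(G)\le n+O(n^{4/5}\log n)$ for every triangulation $G$ with $n$ vertices.

## 3 Compact visibility representations of triangulations

Section 3.1 describes three ways of building an orientation from orientations of smaller triangulations. It also treats a special family of triangulations, called tubes. Section 3.2 reduces an arbitrary triangulation to a small number of tubes.

### 3.1 Structural properties

The first lemma lets us draw the inside of a separating triangle on its own and then insert it into a drawing of the rest.

**Lemma 2 (Tiling Lemma).** *If $G'$ is obtained from $G$ by emptying a separating triangle $T$, then*
$$\operatorname{cost}(G)\le\operatorname{cost}(G')+\operatorname{cost}(G_T).$$

Call an edge $e$ *contractible* if it lies neither on the outer triangle nor on a separating triangle. Contracting $e$ and merging the two resulting pairs of parallel edges gives a triangulation $G/e$.

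**Lemma 3 (Contraction Lemma).** *If $e$ is contractible, then $\operatorname{cost}(G)\le\operatorname{cost}(G/e)+3/2$.*

Our budget is $1+o(1)$ per vertex, so we can afford only $o(n)$ contractions. The next lemma meets the budget whenever many triangles of comparable size are filled together.

**Lemma 4 (Filling Lemma).** *Let $T_1,\dots,T_k$ be separating triangles of $G$ with pairwise disjoint interiors, and let $m_i$ be the number of vertices inside $T_i$. If $G'$ is obtained by emptying all of them, then*
$$\operatorname{cost}(G)\le\operatorname{cost}(G')+\sum_i m_i+\max_i m_i.$$

The Filling Lemma does not help when the separating triangles are nested, as they are in the graphs of Lemma 1. For this case we need a direct construction.

A *$b$-tube* is a triangulation with distinct 3-cycles $T_0,\dots,T_k$, where $k\ge1$, such that:

- $T_0$ is the outer triangle and $T_k$ bounds an inner face;
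- each $T_j$ with $j\ge1$ lies in the closed disc bounded by $T_{j-1}$;
- each *ring*, that is, each subgraph on or between $T_{j-1}$ and $T_j$, has at most $b$ vertices.

Consecutive triangles may share vertices.

**Lemma 5 (Tube Lemma).** *If $G$ is a $b$-tube with $N+3$ vertices and $L$ is an integer with $1\le L\le b$, then*
$$\operatorname{cost}(G)\le N+O(N/L+Lb).$$

The construction follows three disjoint paths through the tube. In a stretch of the tube with $m$ vertices, the two shorter paths have total length $\ell\le2m/3$, and they account for nearly all the new levels. We orient the longest path so that the faces on its two sides share columns. This saves about $\ell$ of the $2m$ new columns, and the second part of (1) applies.

### 3.2 Algorithm

Let $G$ be a triangulation with $n$ vertices. Put $L=\lceil n^{1/5}\rceil$ and $r=L^2$.

In the first step we choose a separator. Lipton and Tarjan [10] proved that, for every $r\ge1$, a planar graph with $n$ vertices has a set of $O(n/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices. Such a set can be found in polynomial time. Let $X$ be such a set for $G$, so $|X|=O(n/L)$.

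In the second step we apply the following rules for as long as possible.

- **Rule 1.** If a contractible edge has both ends in $X$, contract it. The new vertex belongs to $X$.
- **Rule 2.** If some nonempty family of separating triangles with pairwise disjoint interiors satisfies $\sum_i m_i\ge L\max_i m_i$, empty all of them. Here $m_i$ is the number of vertices inside the $i$-th triangle.

Let $G_0$ be the resulting triangulation and let $n_0$ be its number of vertices. We keep the name $X$ for what remains of the separator. Neither rule enlarges a component outside $X$, so all components of $G_0-X$ have at most $r$ vertices.

Rule 1 is applied $O(n/L)$ times, because it shrinks $X$. By the Contraction Lemma and the Filling Lemma,
$$\operatorname{cost}(G)\le\operatorname{cost}(G_0)+(n-n_0)+O(n/L). \tag{3}$$

In the third step we decompose $G_0$. The outer triangle and the separating triangles of $G_0$, ordered by containment, form a rooted tree $\mathcal T$. For a node $T$, let $d_T$ be its number of children. The *piece* $H_T$ is the triangulation formed by everything on or inside $T$, with all children of $T$ emptied.

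**Lemma 6 (Piece Lemma).**

1. *The tree $\mathcal T$ has $O(L\log n)$ leaves.*
2. *Every piece $H_T$ has at most $21(d_T+1)r$ vertices.*

By the Tiling Lemma we may cut $G_0$ at any set of separating triangles and add up the costs of the parts. We use parts of two kinds.

**Case B. A node $T$ with $d_T\ne1$.** The part is the piece $H_T$. By the first assertion of the Piece Lemma, the sum of $d_T+1$ over all such nodes is $O(L\log n)$. By the second assertion and (2), these parts have total cost $O(L^3\log n)$.

**Case T. A maximal path of nodes with $d_T=1$.** The part is the union of the pieces along the path. It is a $b$-tube for $b=42L^2$. If it has $N+3$ vertices, the Tube Lemma bounds its cost by $N+O(N/L+L^3)$. There are $O(L\log n)$ such paths, and their numbers $N$ add up to at most $n_0$.

The two cases give
$$\operatorname{cost}(G_0)\le n_0+O(n/L+L^4\log n).$$
Together with (3), this yields $\operatorname{cost}(G)\le n+O(n^{4/5}\log n)$. Appendix B.4 checks that all steps take polynomial time, which completes the proof of Theorem 1.

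## 4 Concluding Remarks and Open Problems

We determined the leading terms of the worst-case area and the worst-case perimeter of visibility representations of plane graphs. For a triangulation, an orientation that fits $(w,h)$ also gives a rectangular bar visibility representation in the sense of [1], with integer coordinates in a $w\times h$ box. So for triangulations Theorem 1 holds in that model too.

Two questions remain. First, Theorem 1 does not bound each dimension separately by its optimum. For example, it allows a representation that is wider than $4n/3$ and correspondingly lower. We do not know whether $W\le 4n/3+o(n)$ and $H\le2n/3+o(n)$ can always be achieved together. Second, we do not know whether the error term for the area can be reduced to $O(n)$.

## Appendix A. The lower bound

*Proof of Lemma 1.* Let $n=3k$. We use the nested triangles graph [2]: take $k$ disjoint nested triangles and triangulate the region between every two consecutive ones.

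In a visibility representation, each of the $k$ triangles gives a closed curve, made of its three edges and parts of its three bars. This curve surrounds the bars of all triangles nested in it. Hence the triangle has a bar strictly above and a bar strictly below all of those bars. The innermost triangle uses three levels, so $H\ge2k$.

Now take a point inside the innermost curve at a non-integer height. Each of the two horizontal rays from this point avoids all bars and leads to the outer face. It crosses an edge of each of the $k$ triangles. It also crosses an edge between every two consecutive triangles, because no face contains edges of both. The two rays therefore meet at least $4k-2$ vertical segments, all in different columns. Thus $W\ge4k-3$. ∎

## Appendix B. Compact visibility representations of triangulations

### B.1 Structural properties

*Proof of the Tiling Lemma.* Fix the poles of $G$, and take an orientation of $G'$ with these poles that fits $(w',h')$. It orders the vertices of $T$ as $u\to v\to z$. Take a $uz$-orientation of $G_T$ that fits $(w'',h'')$. The two orientations agree on $T$. We show that their union is an $st$-orientation that fits $(w'+w'',h'+h'')$. The lemma then follows by subadditivity.

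Both orientations are acyclic. So a directed path between two vertices of $T$, in either graph, runs in the same direction as the edge of $T$ between them. A directed cycle of $G$ cannot lie within $G_T$. Replacing its passages through the interior of $T$ by edges of $T$ would then give a closed directed walk in $G'$, which is impossible. Hence the union is acyclic. Every vertex other than the poles has an incoming and an outgoing edge, so the union is an $st$-orientation.

The same replacement shows that a directed path of $G$ has at most $h'$ edges in $G'$. Replacing instead its excursions outside $T$ between two visits to $T$ shows that it has at most $h''$ edges in $G_T$.

The dual of $G'$ is acyclic, and $T$ is a single face of $G'$. Hence a dual path of $G$ visits the faces inside $T$ consecutively. Its part inside $T$ is a dual path of $G_T$, and shrinking this part to one face gives a dual path of $G'$. So its length is at most $w'+w''$. ∎

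*Proof of the Contraction Lemma.* Let $e=uv$, let $f=uvp$ and $g=uvq$ be the two faces at $e$, and let $c$ be the contracted vertex. At most one end of $e$ is an outer vertex, so the poles of $G$ determine poles of $G/e$. Take an orientation of $G/e$ with these poles that fits $(w,h)$. Give every edge of $G$ other than $e$ the direction of its image.

The dual of $G$ arises from the dual of $G/e$ in three steps. We subdivide the dual edge of $pc$ by $f$, subdivide the dual edge of $qc$ by $g$, and join $f$ and $g$ by the dual edge of $e$.

Number the dual vertices of $G/e$ by integers in $\{0,\dots,w\}$ so that the numbers increase along dual edges. Give $f$ and $g$ two different real numbers, each strictly between the numbers at the ends of the edge that it subdivides. Direct $e$ so that its dual edge goes from the smaller number to the larger. The numbers now increase along all dual edges of $G$ and take at most $w+3$ values. So the dual is acyclic, and its paths have at most $w+2$ edges.

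A directed cycle of $G$ would map to a closed directed walk in $G/e$, so $G$ is acyclic. The same map shows that directed paths have at most $h+1$ edges.

No inner vertex is a source or a sink, since the faces around it would form a directed cycle in the dual. The outer edges keep their directions. Hence only $s$ can be a source and only $t$ can be a sink. We have an $st$-orientation that fits $(w+2,h+1)$, and $\|(2,1)\|=3/2$. ∎

*Proof of the Filling Lemma.* Fix the poles $s,t$, and take an $st$-orientation of $G'$ that fits $(w,h)$. It orders the vertices of $T_i$ as $u_i\to v_i\to z_i$. We call $u_iz_i$ the *long edge* of $T_i$.

We first stretch $G'$. Give every edge length $1$, and for every $i$ add an auxiliary arc from $u_i$ to $z_i$ of length $m_i+2$. Let the level $y(v)$ be the length of a longest path from $s$ to $v$.

Fix a longest path from $s$ to $t$, and let $I$ be the set of indices of its auxiliary arcs. Replacing each of these arcs by the path $u_iv_iz_i$ gives a directed path of $G'$. Therefore
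$$y(t)\le h+\sum_{i\in I}m_i.$$
Replacing each of them by its long edge gives another directed path $Q$ from $s$ to $t$ in $G'$. The long edges with indices in $I$ are distinct edges of $Q$.

Next we fill the triangles. The graph $G_{T_i}-v_i$ is 2-connected and contains the edge $u_iz_i$. Order its vertices from $u_i$ to $z_i$ by Property 3. At least $m_i$ integers other than $y(v_i)$ lie strictly between $y(u_i)$ and $y(z_i)$. Assign $m_i$ of them, in increasing order, to the vertices inside $T_i$. These levels define an $st$-orientation of $G$ that extends the orientation of $G'$. Its directed paths have at most $y(t)$ edges.

Take a longest dual path of $G$. As in the proof of the Tiling Lemma, it shrinks to a dual path $Q^*$ of $G'$. Let $J$ be the set of indices $i$ such that $Q^*$ visits the face $T_i$. There are $2m_i+1$ faces of $G$ inside $T_i$, so the chosen path has at most $w+2\sum_{i\in J}m_i$ edges.

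One side of the face $T_i$ consists of its long edge alone. Hence $Q^*$, which runs from $s^*$ to $t^*$, crosses the long edge of $T_i$ for every $i\in J$. By Property 2 it crosses at most one edge of $Q$. It follows that $|I\cap J|\le1$. By (1), the increase in cost is at most
$$\sum_{i\in J}m_i+\sum_{i\in I}m_i\le\sum_i m_i+\max_i m_i. \qquad ∎$$

### B.2 Tubes

Fix a $b$-tube with triangles $T_0,\dots,T_k$ and an integer $L$ with $1\le L\le b$. Put $M=Lb$.

By Menger's theorem there are three vertex-disjoint paths from $T_0$ to $T_k$. Some may consist of a single vertex. After taking shortcuts, we may assume that each is an induced path. We call them the *strands*.

Every strand meets every $T_j$. Since $T_j$ has three vertices, each strand contains exactly one of them. So the strands pass through the rings in order. A strand *moves* in the ring between $T_{j-1}$ and $T_j$ if its vertices on these two triangles differ. In every ring at least one strand moves.

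An *interval* is a nonempty sequence of consecutive rings. Its *size* is the number of its vertices that are not on its innermost triangle. An interval is *regular* if some strand that has the greatest length within the interval moves in both its first and its last ring.

**Lemma 7.** *Every interval can be partitioned into at most seven regular intervals.*

*Proof.* Take a strand of greatest length within the interval. The rings from the first to the last one in which this strand moves form a regular interval. Indeed, the chosen strand keeps its length and the other strands do not get longer.

At most two intervals remain, and the chosen strand has length zero in both. Repeat the argument in each of them. There are three strands, so the process ends after three rounds with at most $1+2+4$ intervals. ∎

**Lemma 8 (Ring Lemma).** *Consider a regular interval of size $m\le2M$. Let $K$ and $K'$ be the parts of the tube on or inside its outermost and its innermost triangle, respectively. There is an integer $\ell$ with $0\le\ell\le2m/3$ such that, for every choice of poles of $K$, some choice of poles of $K'$ has the following property.*

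*If an orientation of $K'$ with those poles fits $(w,h)$, where $h\ge4M+2$, then an orientation of $K$ with the given poles fits*
$$(w+2m-\ell+7b,\ \ h+\ell+6b).$$

*Proof.* Let $P_1,P_2,P_3$ be the parts of the strands within the interval. The path $P_i$ joins an outer vertex $a_i$ of $K$ to an outer vertex $a'_i$ of $K'$ and has $p_i$ edges.

Let $P_3$ be the strand that makes the interval regular, and put $\ell=p_1+p_2$. We have $p_3\ge p_1,p_2$ and $p_1+p_2+p_3\le m$. Hence $\ell\le 2m/3$.

By reversing all edges and exchanging the indices $1$ and $2$ if necessary, we may assume that $t=a_1$ and $s\in\{a_2,a_3\}$. For $K'$ we choose the source $a'_2$ and the sink $a'_1$.

**Sectors.** The three paths cut the interval into three *sectors*. Sector $ij$ is bounded by $P_i$, $a'_ia'_j$, $P_j$ and $a_ja_i$. Sector $12$ is empty if $\ell=0$. Let $F_{ij}$ be the number of faces in sector $ij$. Since $K$ has $m$ more vertices than $K'$,
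$$F_{12}+F_{13}+F_{23}=2m.$$
For $i=1,2$, sector $i3$ is bounded by a cycle of length $p_i+p_3+2$. Hence $F_{i3}\ge p_i+p_3\ge\ell$, and
$$F_{12}+\max\{F_{13},F_{23}\}\le 2m-\ell. \tag{4}$$

A *patch* is a component of the graph obtained from $K$ by deleting the vertices of $K'$, $P_1$, $P_2$ and $P_3$. A patch lies in one sector. It also lies in one ring, because all vertices of the triangles $T_j$ are on the strands. So it has at most $b$ vertices.

Each $P_i$ is an induced path, so $K-P_i$ is connected by Property 4. Therefore every patch has neighbors on both paths that bound its sector.

**Levels of $K'$ and of the paths.** Choose levels in $\{0,\dots,h\}$ that induce the given orientation of $K'$, with $a'_2$ at level $0$ and $a'_1$ at level $h$. Since $h-2\ge2m$, there are $m$ consecutive levels strictly between $0$ and $h$ that avoid the level of $a'_3$. We call them the *band*.

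A *window* is a run of $b$ newly inserted levels. Insert a window immediately above and immediately below the band. Do the same immediately above and below the level of $a'_3$. Then place the paths as follows.

- The path $P_1$ climbs from $a'_1$ to $a_1$, using one new level for each edge.
- The path $P_2$ descends from $a'_2$ to $a_2$ in the same way.
- If $s=a_3$, we add a fifth window below $a_2$ and put $a_3$ on a new level below it.
- The vertices of $P_3$ that have no level yet are the *band vertices*. There are at most $p_3\le m$ of them. They get distinct levels in the band, in an order that we choose later.

A band vertex may share its level with an inner vertex of $K'$, but the two are not adjacent. The highest and the lowest level differ by at most $h+\ell+5b+1\le h+\ell+6b$.

**Levels of the patches.** No vertex of $P_1\cup P_2\cup P_3$ lies in a window, and any two vertices on different paths have a window between them. We assign to each patch $Z$ a window that has neighbors of $Z$ on both sides.

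- If $Z$ lies in sector $13$ and is adjacent to a band vertex, we take the window immediately above the band.
- If $Z$ lies in sector $23$ and is adjacent to a band vertex, we take the window immediately below the band.
- Otherwise we take any window between two neighbors of $Z$ that lie on different paths.

Consider $Z$ together with its neighbors. Identify the neighbors below the window into one vertex, identify those above into another, and join the two by an edge. The resulting graph is 2-connected. Removing one of the two new vertices leaves it connected because $Z$ is connected. Removing a vertex of $Z$ leaves it connected because $K$ is 2-connected.

By Property 3 we can give the vertices of $Z$ distinct levels in the window so that each has a lower and a higher neighbor. Different patches are not adjacent, so they may use the same window.

**The levels define an $st$-orientation.** This holds for every order of the band vertices. Adjacent vertices have different levels. The vertices of $K'$, $P_1$, $P_2$ and the patches have the required lower and higher neighbors. If $s=a_3$, then $a_3$ serves as the lower neighbor of $a_2$. If $s=a_2$, then $a_3$ is adjacent to both poles.

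It remains to consider an internal vertex $z$ of $P_3$. Since $P_3$ has no chords and all faces are triangles, $z$ has a neighbor outside $P_3$ in each of the sectors $13$ and $23$. The first lies on $P_1$ or in the window above the band, so it is higher than $z$. The second lies on $P_2$ or in the window below the band, so it is lower than $z$.

**The course of a dual path.** Consider the directed path from $s$ to $t$ that follows $P_2$, the edge $a'_2a'_1$, and $P_1$. It begins with the edge $a_3a_2$ if $s=a_3$. After reflecting the plane if necessary, the inner faces on its left are exactly those of sector $12$.

Now let $c_1c_2c_3$, with $c_i\in P_i$, be one of the triangles $T_j$ of the interval other than the outermost one. Since $P_3$ moves in the outermost ring, $c_3$ is either $a'_3$ or a band vertex. Thus $c_2\to c_3\to c_1$. So there is a directed path from $s$ to $t$ that follows $P_2$ up to $c_2$, passes through $c_3$, and follows $P_1$ from $c_1$. The inner faces on its left are those of sector $12$ and those inside $c_1c_2c_3$.

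By Property 2, a dual path therefore visits inner faces in the following order:

1. faces of sector $12$;
2. inner faces of $K'$;
3. faces of sectors $13$ and $23$, ring by ring from the inside out.

The first stage has at most $F_{12}$ faces and the second at most $w-1$. In the third stage, the innermost and the outermost ring contribute at most $2b$ faces each.

Let $A$ and $B$ be the sets of faces of the remaining rings that lie in sectors $13$ and $23$, respectively. A dual path visits the faces of $A\cup B$ consecutively.

**The order of the band vertices.** The only edges between band vertices are edges of $P_3$. So the order of the band vertices does not affect the dual edges within $A$ or within $B$. These two subgraphs of the dual are acyclic by Property 1. Number $A$ by $1,\dots,|A|$ and $B$ by $1,\dots,|B|$ in topological order.

An edge with one face in $A$ and the other in $B$ belongs to $P_3$. Both its ends are band vertices, because $P_3$ moves in the innermost and the outermost ring.

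Add an offset $d\in\{0,\dots,b-1\}$ to all numbers in $B$. Call an edge between $A$ and $B$ *tied* if its two faces then have equal numbers. Each such edge is tied for at most one offset. Hence we can choose $d$ so that at most $2M/b=2L\le 2b$ edges are tied.

Direct every edge between $A$ and $B$ so that the number does not decrease along its dual edge. These edges lie on a path, so some order of the band vertices realizes the chosen directions. Along a dual path within $A\cup B$ the number now increases at every step, except at tied edges. Such a path has at most $\max\{|A|,|B|\}+3b$ faces.

A dual path from $s^*$ to $t^*$ has one more edge than it has inner faces. Its length is therefore at most
$$w+F_{12}+\max\{F_{13},F_{23}\}+7b.$$
By (4), this is at most $w+2m-\ell+7b$. ∎

*Proof of the Tube Lemma.* Go through the rings in order, and close an interval as soon as its size reaches $M$. This gives at most $N/M+1$ intervals, each of size at most $M+b\le2M$. By Lemma 7 they split into at most $7(N/M+1)$ regular intervals. The sizes of these intervals add up to $N$.

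For every choice of poles, the triangle $T_k$ has an orientation that fits $(2,4M+2)$, and $\|(2,4M+2)\|=O(M)$. Apply the Ring Lemma to the regular intervals from the inside out, keeping one orientation and one pair for every choice of poles. The second coordinate of the pairs never decreases, so the lemma remains applicable.

By (1), an interval of size $m$ increases the largest value of $\|\cdot\|$ by at most $m+O(b)$. The total is
$$N+O\bigl(M+(N/M+1)b\bigr)=N+O(Lb+N/L). \qquad ∎$$

### B.3 The decomposition

*Proof of the Piece Lemma.* For the first assertion, assume that $\mathcal T$ has more than one node. Its leaves are then separating triangles with pairwise disjoint interiors. Let $m_1\ge\dots\ge m_k\ge1$ be the numbers of vertices inside them, and put $S_i=m_i+\dots+m_k$.

Rule 2 does not apply, so $S_i<Lm_i$ for every $i$. Hence $S_{i+1}=S_i-m_i<(1-1/L)S_i$ for $i<k$. Since $S_1\le n$ and $S_k\ge1$, we get $k\le 1+L\ln n$.

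For the second assertion, write $H=H_T$ and $d=d_T$. We may assume that $H$ has at least four vertices. Call $T$ and its children the *boundary triangles* of $H$.

Let $e$ be an edge of $H$ with both ends in $X$. Rule 1 does not apply, so $e$ lies on some node $T'$ of $\mathcal T$. If $T'$ is a proper descendant of $T$, then $e$ lies in the closed disc of a child of $T$, and hence on that child. Otherwise $e$ is not in the open disc of $T$, and hence it lies on $T$. In both cases $e$ lies on a boundary triangle.

So the subgraph of $H$ induced by $X\cap V(H)$ has at most $3(d+1)$ edges, and therefore at most $3d+4$ faces. By Property 4, $H-X$ has at most $3d+4$ components. Each has at most $r$ vertices.

Let $Y$ consist of the vertices of $H-X$ and the vertices of the boundary triangles. Then
$$|Y|\le(3d+4)r+3(d+1)\le7(d+1)r.$$
The set $Y'=V(H)\setminus Y$ is independent, and its vertices have degree at least $3$. The edges between $Y$ and $Y'$ form a simple planar bipartite graph, so $3|Y'|\le2(|Y|+|Y'|)$. Thus $|V(H)|\le3|Y|\le21(d+1)r$. ∎

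### B.4 Complexity considerations

Each application of a rule removes a vertex, so there are at most $n$ applications. Rule 1 is tested by listing the separating triangles.

To test Rule 2, try every threshold $m\in\{1,\dots,n\}$. Among the separating triangles with at most $m$ vertices inside, take those that are maximal under containment, and check whether they contain at least $Lm$ vertices in total. If any family satisfies Rule 2, this test succeeds for $m=\max_i m_i$.

The proofs of the Tiling, Contraction, Filling and Ring Lemmas are constructive. They use only disjoint paths, topological orders, longest paths in acyclic digraphs, and the orders of Property 3, which can be computed in linear time [6].We store one orientation for each of the three choices of poles. We build these orientations for the parts of $G_0$, combine them bottom-up along $\mathcal T$, and then undo the rules in reverse order. This takes $O(n)$ polynomial-time steps, and Property 1 turns the final orientation into the representation of Theorem 1.
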